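\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Lacunary series vanishing on large sets]{Lacunary series on spheres and compact Lie groups which vanish on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zygmund, a non-trivial lacunary Fourier series cannot vanish on a set of positive measure. Our first main result shows that this fails on every sphere of dimension at least two: for any infinite set of degrees there is a non-zero $L^{2}$-function with spectrum in this set which vanishes outside a set of arbitrarily small measure. Similar examples exist on all non-abelian compact connected Lie groups, so a question of Narayanan and Sitaram has a negative answer. The second main result says that correction and representation theorems of Menshov type hold for Fourier-Laplace series with arbitrarily sparse spectrum, subject only to parity. The proofs combine a Besicovitch type construction for great circles with an iteration in $L^{p}$ for $p<1$.
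\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the rotation invariant probability measure on the unit sphere $\Sp$ of $\mathbb{R}^{d}$, and let $\HH_{k}$ be the space of real spherical harmonics of degree $k$ (see \cite{SW}). A real function $f\in L^{2}(\Sp)$ is the sum of its \emph{Fourier-Laplace series}
\[
f=\sum_{k=0}^{\infty}f_{k},\qquad f_{k}\in\HH_{k},
\]
and the set of all $k$ with $f_{k}\neq0$ is the \emph{spectrum} of $f$. A set of positive integers $k_{1}<k_{2}<\cdots$ is called \emph{lacunary} if $\inf_{j}k_{j+1}/k_{j}>1$.

For $d=2$ we are dealing with trigonometric series, and Zygmund's uniqueness theorem \cite[Chapter V, \S6]{Zyg} applies: \emph{a function with lacunary spectrum which vanishes on a set of positive measure is zero almost everywhere.} The theorem has been extended to larger classes of spectra and to Fourier integrals (see e.g.\ \cite{Kov}, \cite{Mik}, \cite{Naz}).

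Narayanan and Sitaram studied the problem on compact connected semisimple Lie groups. They proved that an integrable function with lacunary Fourier series which vanishes on a non-empty \emph{open} set is zero \cite[Theorem 2.2]{NS}. In \cite[Remark III]{NS} they raise the problem of the exact analogue of Zygmund's theorem, for sets of positive measure, and explain why their method does not reach it. For the group $SU(2)=\mathbb{S}^{3}$ this is a question about Fourier-Laplace series with $d=4$. To our knowledge it has not been answered for any $d\geq3$.

It is easy to see that an \emph{inequality} $\Vert f\Vert_{2}\leq C\Vert f\Vert_{L^{2}(E)}$ may fail, since the harmonics $\operatorname{Re}(x_{1}+ix_{2})^{k}$ concentrate near a great circle. This does not decide the question of uniqueness. Indeed, lacunary series in these particular harmonics do obey Zygmund's theorem, as one sees by restricting them to circles parallel to the $(x_{1},x_{2})$-plane.

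Our \textbf{first main result} gives a negative answer, however large the gaps are. Let $d\geq3$, let $\Lambda$ be \emph{any} infinite set of positive integers and let $\varepsilon>0$. Then there is a non-zero $f\in L^{2}(\Sp)$ with spectrum in $\Lambda$ whose Fourier-Laplace series converges absolutely and uniformly to zero on a compact set of measure greater than $1-\varepsilon$ (Theorem \ref{ThmZyg}). Such functions exist as well on every non-abelian compact connected Lie group, with spectrum in any prescribed infinite set of multiples of a highest root (Theorem \ref{ThmLie}).

The \textbf{second main result} concerns two classical theorems of Menshov. On the circle, every measurable function can be corrected on a set of small measure so that its Fourier series converges uniformly, and every measurable function is the sum of an almost everywhere convergent trigonometric series (see \cite{Bary}). Both theorems hold for certain sparse spectra, see Ivanishvili and Kislyakov \cite{IK} and Kozma and Olevski\u{\i} \cite{KO}, but lacunary spectra are impossible. Correction theorems with convergence in $L^{1}$ are known for Fourier-Laplace series and for general orthonormal bases (\cite{AGR}, \cite{Sar}).

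Suppose that $d\geq3$ and that $\Lambda$ contains infinitely many even and infinitely many odd numbers. We prove that every bounded measurable function agrees outside a set of small measure with an $L^{2}$-function whose spectrum lies in $\Lambda$. Moreover every measurable function $g:\Sp\rightarrow\mathbb{R}$ has a representation
\[
g=\sum_{k\in\Lambda}Y_{k},\qquad Y_{k}\in\HH_{k},
\]
which converges \emph{absolutely} almost everywhere. The precise statements are Theorems \ref{ThmCorr} and \ref{ThmRep}.

Let us indicate the reason for the difference between $d=2$ and $d\geq3$. The energy of a spherical harmonic of high degree is spread evenly along great circles, so it cannot be confined to a given set $U$. However, the great circles can be arranged so that outside $U\cup(-U)$ they run within a set of very small measure. Thus the amplitude of a harmonic of a single degree can be prescribed in the sense of convergence in measure, and we show that this can be done with bounded energy.

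The geometric construction is a version for measures of the theorems of Davies \cite{Dav} and Falconer \cite{Fal} on sets with prescribed projections (see also \cite{CMT}). Its building block is the well-known description of Besicovitch sets by digits, as in \cite{Kei} and \cite{Wolff}. The use of such sets to produce counterexamples for multipliers is due to Fefferman \cite{Fef}. The iteration in $L^{p}$, $p<1$, is modelled on Aleksandrov's construction of inner functions \cite{Ale}.

Section 2 treats open sets and collects simple facts about sums of squares of spherical harmonics. Section 3 contains the geometric part of the proof, which leads to Theorem \ref{ThmGeo}. In Section 4 we carry out the iteration on an abstract probability space. It is applied to spheres in Section 5 and to Lie groups in Section 6. An Appendix contains a lemma on weak convergence which is needed twice.

From now on $d\geq3$, and functions are real-valued unless they are given by a complex formula. Weak convergence of measures is understood with respect to continuous test functions. Recall that the positive measures of mass at most $1$ on a compact metric space form a weakly compact metrizable set. By the Hahn-Banach theorem, a closed convex subset contains all averages of its elements with respect to probability measures.

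\section{Basic facts and an example}

For open sets the uniqueness theorem remains true on the sphere. We include the standard argument for comparison.

\begin{proposition}
\label{PropOpen}If $f\in L^{2}(\Sp)$ has lacunary spectrum and vanishes on a non-empty open set $U$, then $f=0$.
\end{proposition}

\begin{proof}
Put $\nu=(d-2)/2$. The function $u(t)=\sum_{k}\cos((k+\nu)t)f_{k}$ solves the wave equation $u_{tt}=(\Delta_{\Sp}-\nu^{2})u$ with data $(f,0)$. Let $h$ be smooth with compact support in $U$. By finite speed of propagation,
\[
\sum_{k}\langle f_{k},h\rangle\cos((k+\nu)t)=0
\]
for small $t$. This is a lacunary trigonometric series in $t/2$, so all $\langle f_{k},h\rangle$ are zero by Zygmund's theorem. Hence the real-analytic functions $f_{k}$ vanish on $U$, and therefore everywhere.
\end{proof}

Let $(X,m)$ be a probability space and $\HH$ a finite-dimensional space of bounded measurable functions on $X$. We define
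\[
\Sigma(\HH):=\Big\{v=Y_{1}^{2}+\cdots+Y_{n}^{2};\ n\in\mathbb{N},\ Y_{i}\in\HH,\ \int_{X}v\,dm=1\Big\}.
\]
If $e_{1},\ldots,e_{N}$ is an orthonormal basis of $\HH$, then $\Sigma(\HH)$ consists of the functions $\sum Q_{ij}e_{i}e_{j}$, where $Q$ is positive semidefinite of trace $1$. Hence $\Sigma(\HH)$ is a compact convex subset of $L^{1}(X)$.

Assume now that $X$ is a homogeneous space of a compact Lie group $G$, that $m$ is invariant, and that $(\HH_{k})$ is a sequence of $G$-invariant finite-dimensional spaces of continuous functions. We call a probability measure $\nu$ on $X$ \emph{attainable} if there are $v_{k}\in\Sigma(\HH_{k})$ such that $v_{k}m\rightarrow\nu$ weakly as $k\rightarrow\infty$.

\begin{proposition}
\label{PropAtt}An average of attainable measures is attainable. If $v\in L^{1}(X)$ and $vm$ is attainable, then there are $v_{k}\in\Sigma(\HH_{k})$ which converge to $v$ in $L^{1}(X)$.
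\end{proposition}

\begin{proof}
Fix a metric for the weak topology. A measure is attainable if and only if its distance from the convex set $\{vm;v\in\Sigma(\HH_{k})\}$ tends to zero. So the attainable measures form a closed convex set, which gives the first statement. The second is Lemma \ref{LemApp} of the Appendix for the sets $\Sigma(\HH_{k})$.
\end{proof}

We return to spherical harmonics. Let $\Gamma$ be the compact space of great circles of $\Sp$, and let $\lambda_{\gamma}$ be the normalized arc length measure on $\gamma\in\Gamma$. For a Borel probability measure $\mu$ on $\Gamma$ we put
\[
R\mu:=\int_{\Gamma}\lambda_{\gamma}\,d\mu(\gamma).
\]

\begin{example}
\label{ExBeam}Every measure $R\mu$ is attainable.
\end{example}

Indeed, let $\gamma_{0}$ be the great circle in the $(x_{1},x_{2})$-plane. For a suitable $c_{k}>0$ the function
\[
b_{k}(x)=c_{k}(x_{1}^{2}+x_{2}^{2})^{k}=c_{k}\big(\operatorname{Re}(x_{1}+ix_{2})^{k}\big)^{2}+c_{k}\big(\operatorname{Im}(x_{1}+ix_{2})^{k}\big)^{2}
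\]
belongs to $\Sigma(\HH_{k})$. Any weak cluster point of $b_{k}\sigma$ is carried by the set $\gamma_{0}$ where $x_{1}^{2}+x_{2}^{2}$ is maximal, and it is invariant under the rotations of this circle. Hence $b_{k}\sigma\rightarrow\lambda_{\gamma_{0}}$. It remains to rotate and to average. The example is well known; a stronger result for single harmonics is due to Jakobson and Zelditch \cite{JZ}.

\section{Averages of great circles}

Let $\mathcal{R}$ be the set of all $v\in L^{1}(\Sp)$ such that $v\sigma=R\mu$ for some probability measure $\mu$ on $\Gamma$. This set is convex and rotation invariant, and its elements are even, non-negative and of integral $1$. The aim of this section is to show that every even function with values in $[0,1]$ is a limit in measure of functions from $\mathcal{R}$.

\subsection{A construction of Besicovitch type}

Great circles close to a given one are described by elements of the two-dimensional space $\mathcal{L}$ of functions $\ell(t)=a\cos t+b\sin t$. We use the norm $\Vert\ell\Vert=\max_{t}|\ell(t)|=\sqrt{a^{2}+b^{2}}$. The Lebesgue measure of $F\subset\mathbb{R}$ is denoted by $|F|$.

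\begin{lemma}
\label{LemOne}Let $0<\alpha<\beta<\pi$, and let $A\subset[0,\pi]$ be a non-empty compact set disjoint from $[\alpha,\beta]$. Then there are $c>0$ and, for each $N\in\mathbb{N}$, a set $F_{N}\subset\mathcal{L}$ of $2^{N}$ functions of norm at most $1-2^{-N}$ with the following properties.
\begin{enumerate}
\item[(a)] If $t\in A$, then $|\ell(t)-\ell^{\prime}(t)|\geq c2^{-N}$ for all distinct $\ell,\ell^{\prime}\in F_{N}$.
\item[(b)] If $t\in(\alpha,\beta)$, then the measure of the closed $2^{-N}$-neighborhood of $\{\ell(t);\ell\in F_{N}\}$ tends to zero as $N\rightarrow\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in A$ the numbers $\sin(t-\alpha)$ and $\sin(t-\beta)$ are non-zero and have the same sign. Define
\[
\kappa=\min_{t\in A}|\sin(t-\alpha)|,\qquad c=\kappa\min_{t\in A}|\sin(t-\beta)|,
\]
and for $j=1,\ldots,N$
\[
\ell_{j}(t)=\Big(1-\frac{j}{N}\Big)\sin(t-\alpha)+\frac{j}{N}\,\kappa\sin(t-\beta).
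\]
Then $\Vert\ell_{j}\Vert\leq1$. Since $c\leq\kappa|\sin(t-\beta)|\leq|\sin(t-\alpha)|$ on $A$, we have
\begin{equation}
|\ell_{1}(t)|\geq|\ell_{2}(t)|\geq\cdots\geq|\ell_{N}(t)|\geq c\quad\text{for }t\in A.\label{eqmono}
\end{equation}
Let $F_{N}$ consist of the functions
\[
\ell_{\xi}=\sum_{j=1}^{N}\xi_{j}2^{-j}\ell_{j},\qquad\xi\in\{0,1\}^{N}.
\]
Clearly $\Vert\ell_{\xi}\Vert\leq1-2^{-N}$. If $j$ is the first index at which $\xi$ and $\xi^{\prime}$ differ and $t\in A$, then (\ref{eqmono}) gives
\[
|\ell_{\xi}(t)-\ell_{\xi^{\prime}}(t)|\geq\Big(2^{-j}-\sum_{i=j+1}^{N}2^{-i}\Big)|\ell_{j}(t)|\geq c2^{-N}.
\]
This proves (a) and shows that $F_{N}$ has $2^{N}$ elements.

Now let $t\in(\alpha,\beta)$, so that $\sin(t-\alpha)>0>\sin(t-\beta)$. The affine function $s\mapsto(1-s)\sin(t-\alpha)+s\kappa\sin(t-\beta)$ has a zero $\tau\in(0,1)$, and its slope is at most $2$ in absolute value. With $i=\lfloor\tau N\rfloor$ we obtain $|\ell_{j}(t)|\leq2(j-i)/N$ for $j>i$, and hence
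\[
\sum_{j=i+1}^{N}2^{-j}|\ell_{j}(t)|\leq\frac{4\cdot2^{-i}}{N}.
\]
There are $2^{i}$ choices for $\xi_{1},\ldots,\xi_{i}$. So the neighborhood in (b) is covered by $2^{i}$ intervals of length $2(4\cdot2^{-i}/N+2^{-N})$. Its measure is at most $8/N+2^{1-(1-\tau)N}$.
\end{proof}

Since $F_{N}$ has exactly $2^{N}$ elements at the scale $2^{-N}$, the construction can be repeated for further intervals without enlarging the small sets already obtained.

\begin{proposition}
\label{PropMany}Let $B\subset(0,\pi)$ be the union of the intervals $[\alpha_{i},\beta_{i}]$, $i=1,\ldots,r$, where $\alpha_{i}<\beta_{i}$, and let $A\subset[0,\pi]$ be a non-empty compact set disjoint from $B$. Then there are a constant $M$ and random elements $Z_{N}$ of the unit ball of $\mathcal{L}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $t\in\mathbb{R}$ the random variable $Z_{N}(t)$ has a density $\rho_{N}(t,\cdot)$, and $\rho_{N}$ is continuous on $\mathbb{R}^{2}$.
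\item[(b)] $\rho_{N}(t,y)\leq M$ for all $t\in A$, $y\in\mathbb{R}$ and $N\in\mathbb{N}$.
\item[(c)] For almost all $t\in B$ we have $|\{y;\rho_{N}(t,y)>0\}|\rightarrow0$ as $N\rightarrow\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_{i}$ and $F_{N}^{i}$ be given by Lemma \ref{LemOne} for $[\alpha_{i},\beta_{i}]$. Fix $N$. Take independent random elements $T_{0},X_{1},\ldots,X_{r}$, where $T_{0}$ is uniformly distributed in the unit ball of $\mathcal{L}$ and $X_{i}$ is uniformly distributed in $F_{N}^{i}$. Define
\[
T_{i}=X_{i}+2^{-N}T_{i-1}\quad(i=1,\ldots,r),\qquad Z_{N}=T_{r}.
\]
By induction $\Vert T_{i}\Vert\leq1$. The density of $T_{0}(t)$ is $h_{0}(t,y)=\frac{2}{\pi}\sqrt{(1-y^{2})_{+}}\leq1$, and that of $T_{i}(t)$ is
\begin{equation}
h_{i}(t,y)=\sum_{\ell\in F_{N}^{i}}h_{i-1}\big(t,2^{N}(y-\ell(t))\big).\label{eqrec}
\end{equation}
This proves (a) with $\rho_{N}=h_{r}$. A term in (\ref{eqrec}) vanishes unless $|y-\ell(t)|\leq2^{-N}$. For $t\in A$ there are at most $1+2/c_{i}$ such terms by Lemma \ref{LemOne}(a). So (b) holds with $M=\prod_{i}(1+2/c_{i})$.

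Put $s_{i}(t)=|\{y;h_{i}(t,y)>0\}|$. Formula (\ref{eqrec}) shows that
\[
s_{i}(t)\leq2^{N}\cdot2^{-N}s_{i-1}(t)=s_{i-1}(t).
\]
If $t\in(\alpha_{i},\beta_{i})$, then $s_{i}(t)\rightarrow0$ as $N\rightarrow\infty$ by Lemma \ref{LemOne}(b). Since $s_{r}(t)\leq s_{i}(t)$, we obtain (c).
\end{proof}

\subsection{Approximation in measure}

The constant $M$ depends on $A$ and $B$. This does no harm, because $M$ is used only to ensure that no mass is lost over $A$ as $N\rightarrow\infty$. We need the following theorem of Koml\'{o}s \cite{Kom}: \emph{every bounded sequence in $L^{1}$ of a probability space has a subsequence whose arithmetic means converge almost everywhere to an integrable function.}

\begin{theorem}
\label{ThmGeo}Every even measurable function $\varphi:\Sp\rightarrow[0,1]$ is the limit in measure of a sequence in $\mathcal{R}$.
\end{theorem}

\begin{proof}
1. Let $\mathcal{W}$ be the closure of $\mathcal{R}$ with respect to convergence in measure. By Fatou's lemma its elements are non-negative with integral at most $1$. The set $\mathcal{W}$ is convex, rotation invariant and closed in $L^{1}$. Let $\mathcal{M}$ be the weak closure of $\{\psi\sigma;\psi\in\mathcal{W}\}$, which is again convex and rotation invariant. We have to show that $\varphi\in\mathcal{W}$, and we may assume that $\varphi$ is continuous. By Lemma \ref{LemApp}, with all sets equal to $\mathcal{W}$, it suffices to prove that $\varphi\sigma\in\mathcal{M}$.

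2. We use the coordinates
\[
P(t,y)=\frac{(\cos t,\sin t,y)}{\sqrt{1+|y|^{2}}},\qquad t\in\mathbb{R}/2\pi\mathbb{Z},\quad y\in\mathbb{R}^{d-2}.
\]
They cover $\Sp$ up to a null set, and $\sigma$ has a positive continuous density with respect to $dt\,dy$. For $F\subset[0,\pi]$ put
\[
\Omega_{F}=\{P(t,y);\ t\in F\cup(F+\pi),\ y\in\mathbb{R}^{d-2}\}.
\]
Let $0<\delta\leq1$, and let $\ell=(\ell^{1},\ldots,\ell^{d-2})$ have components $\ell^{i}(t)=a_{i}\cos t+b_{i}\sin t$ of norm at most $1$. Then $t\mapsto P(t,\delta\ell(t))$ parametrizes the great circle $\gamma_{\ell}$ in the plane $\{x;\ x_{i+2}=\delta(a_{i}x_{1}+b_{i}x_{2})\text{ for all }i\}$. If $w_{\ell}(t)$ is the speed of this curve, then $\lambda_{\gamma_{\ell}}$ is the image of $w_{\ell}(t)\,dt/2\pi$. As $\delta\rightarrow0$ we have $w_{\ell}\rightarrow1$ uniformly in $t$ and $\ell$. We take $\delta$ so small that $w_{\ell}\leq2$. For a continuous function $h$ on $\Sp$ the quantity
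\[
\omega_{h}(\delta):=\sup_{\ell}\frac{1}{2\pi}\int_{0}^{2\pi}\big|h(P(t,\delta\ell(t)))w_{\ell}(t)-h(P(t,0))\big|\,dt
\]
tends to zero with $\delta$.

3. Fix $\delta$, and sets $A$ and $B$ as in Proposition \ref{PropMany}. Let $\mu_{N}$ be the distribution of $\gamma_{\ell}$ when the components of $\ell$ are independent copies of $Z_{N}$. In our coordinates $R\mu_{N}$ is dominated by the measure
\[
\frac{1}{\pi}\prod_{i=1}^{d-2}\frac{1}{\delta}\rho_{N}\Big(t,\frac{y_{i}}{\delta}\Big)\,dt\,dy,
\]
which is carried by the compact set where all $|y_{i}|\leq\delta$. Hence $R\mu_{N}=v_{N}\sigma$ with $v_{N}\in\mathcal{R}$. Note that $\rho_{N}(t+\pi,y)=\rho_{N}(t,-y)$. By Proposition \ref{PropMany}(b) the functions $v_{N}$ are bounded on $\Omega_{A}$ uniformly in $N$. By part (c) and dominated convergence,
\[
\sigma\big(\Omega_{B}\cap\{v_{N}>0\}\big)\leq C\int_{B}|\{y;\rho_{N}(t,y)>0\}|^{d-2}\,dt\rightarrow0.
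\]
Here the assumption $d\geq3$ is used.

Pass to a subsequence for which $v_{N}\rightarrow0$ almost everywhere on $\Omega_{B}$. By the theorem of Koml\'{o}s, the arithmetic means $u_{n}$ of a further subsequence converge almost everywhere to a function $\psi$. Since $u_{n}\in\mathcal{R}$, we have $\psi\in\mathcal{W}$. Moreover $\psi=0$ on $\Omega_{B}$.

4. Put $D=[0,\pi]\setminus(A\cup B)$. Each measure $u_{n}\sigma$ is an average of measures $\lambda_{\gamma_{\ell}}$, and therefore
\[
\Big|\int_{\Omega_{A}}hu_{n}\,d\sigma-\int_{\Omega_{A}}h\,d\lambda_{\gamma_{0}}\Big|\leq\omega_{h}(\delta),\qquad\int_{\Omega_{D}}u_{n}\,d\sigma\leq\frac{2|D|}{\pi}.
\]
Both inequalities hold for $\psi$ in place of $u_{n}$, the first by bounded convergence and the second by Fatou's lemma. Let $\lambda^{B}$ be the restriction of $\lambda_{\gamma_{0}}$ to the complement of $\Omega_{B}$. As $\lambda_{\gamma_{0}}(\Omega_{D})=|D|/\pi$, we obtain for every continuous $h$
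\[
\Big|\int h\psi\,d\sigma-\int h\,d\lambda^{B}\Big|\leq\omega_{h}(\delta)+\frac{3|D|}{\pi}\sup|h|.
\]
For fixed $B$ we can make $\delta$ and $|D|$ as small as we please. It follows that $\lambda^{B}\in\mathcal{M}$.

5. Divide $[0,\pi]$ into $n$ intervals $I$ of equal length. In the interior of each $I$ choose a closed interval whose length is positive and differs by less than $n^{-2}$ from $\int_{I}(1-\varphi(P(t,0)))\,dt$. Let $B_{n}$ be the union of these intervals. Since $\varphi$ is even, $\lambda^{B_{n}}$ converges weakly to $\varphi\lambda_{\gamma_{0}}$, so this measure lies in $\mathcal{M}$. Applying this to the rotates of $\varphi$ we see that $\varphi\lambda_{\gamma}\in\mathcal{M}$ for all $\gamma\in\Gamma$. The average of $\lambda_{\gamma}$ with respect to the invariant probability measure on $\Gamma$ is $\sigma$. Hence $\varphi\sigma\in\mathcal{M}$, as required.
\end{proof}

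\section{Series with respect to a localizing sequence}

Let $(X,m)$ be a probability space and $(\HH_{k})$ a sequence of finite-dimensional spaces of bounded measurable functions on $X$. We say that the sequence is \emph{localizing} if for every measurable $\varphi:X\rightarrow[0,1]$ there are $v_{k}\in\Sigma(\HH_{k})$ which converge to $\varphi$ in measure as $k\rightarrow\infty$. In this section $(\HH_{k})$ is localizing, $\Lambda\subset\mathbb{N}$ is infinite and $0<p<1$. We shall often use the inequality $|a+b|^{p}\leq|a|^{p}+|b|^{p}$.

\begin{lemma}
\label{LemStep}There are constants $\theta\in(0,1)$ and $C>0$, depending only on $p$, with the following property. Let $g$ be bounded and measurable, and let $w:X\rightarrow(0,1]$ be measurable. Then for each sufficiently large $k$ there is $Y\in\HH_{k}$ such that
\begin{equation}
\int_{X}|g-Y|^{p}w\,dm\leq\theta\int_{X}|g|^{p}w\,dm\quad\text{and}\quad\Vert Y\Vert_{2}\leq C\sup|g|.\label{eqstep}
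\end{equation}
\end{lemma}

\begin{proof}
There is a constant $K$ such that
\[
|1+u|^{p}\leq1+pu-\frac{p(1-p)}{2}u^{2}+K|u|^{3}\quad\text{for all }u\in\mathbb{R}.
\]
Indeed, for $|u|\leq1/2$ this is Taylor's formula, and for the other $u$ it suffices to enlarge $K$. Let $\zeta$ be a standard normal random variable. It follows that $\kappa:=\mathbb{E}|1-s\zeta|^{p}<1$ for a small $s\in(0,1)$. Fix such an $s$, numbers $\kappa<\kappa^{\prime}<\theta<1$, and $C>0$ with $\kappa^{\prime}/\theta+C^{-2}<1$.

If $I:=\int|g|^{p}w\,dm$ is zero, we take $Y=0$. Otherwise we may assume that $\sup|g|=1$. Choose $v_{k}\in\Sigma(\HH_{k})$ converging in measure to $g^{2}$. Write $v_{k}=Y_{1}^{2}+\cdots+Y_{n}^{2}$ and consider the random element
\[
Y=s(\zeta_{1}Y_{1}+\cdots+\zeta_{n}Y_{n})\in\HH_{k},
\]
where the $\zeta_{i}$ are independent copies of $\zeta$. For fixed $x$ the variable $Y(x)$ is distributed as $s\sqrt{v_{k}(x)}\,\zeta$. Since $\zeta$ is symmetric and $\mathbb{E}|\zeta|^{p}\leq1$, we have at each point
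\[
\mathbb{E}|g-Y|^{p}\leq\mathbb{E}\big|g-s|g|\zeta\big|^{p}+\big|\sqrt{v_{k}}-|g|\big|^{p}\leq\kappa|g|^{p}+|v_{k}-g^{2}|^{p/2}.
\]
The functions $|v_{k}-g^{2}|^{p/2}$ tend to zero in measure and are bounded in $L^{2/p}$, so their integrals tend to zero. Thus for large $k$
\[
\mathbb{E}\int_{X}|g-Y|^{p}w\,dm\leq\kappa^{\prime}I,\qquad\mathbb{E}\Vert Y\Vert_{2}^{2}=s^{2}\leq1.
\]
By Markov's inequality the probability that (\ref{eqstep}) fails is at most $\kappa^{\prime}/\theta+C^{-2}<1$.
\end{proof}

The second estimate in (\ref{eqstep}) involves the supremum of $g$. In the iteration we therefore discard at each step the small set where the error is too large.

\begin{theorem}
\label{ThmAbs1}Let $g$ be bounded and measurable and $0<\varepsilon<1$. Then there are $k_{0}<k_{1}<\cdots$ in $\Lambda$, functions $Y_{j}\in\HH_{k_{j}}$ and a set $E$ with $m(E)\geq1-\varepsilon$ such that
\[
\sum_{j=0}^{\infty}\Vert Y_{j}\Vert_{2}\leq C_{p}\varepsilon^{-1/p}\sup|g|,\qquad\sum_{j=0}^{\infty}\sup_{E}|Y_{j}|<\infty,\qquad\sum_{j=0}^{\infty}Y_{j}=g\text{ on }E.
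\]
The constant $C_{p}$ depends only on $p$.
\end{theorem}

\begin{proof}
We may assume that $\sup|g|=1$. Put $L=(\varepsilon(1-\theta^{1-p}))^{-1/p}\geq1$ and $g_{0}=g$. We construct functions $g_{j}$ such that
\begin{equation}
\sup|g_{j}|\leq L\theta^{j}\quad\text{and}\quad\int_{X}|g_{j}|^{p}\,dm\leq\theta^{j}.\label{eqind}
\end{equation}
Given $g_{j}$, Lemma \ref{LemStep} with $w=1$ provides $k_{j}\in\Lambda$, larger than the degrees chosen before, and $Y_{j}\in\HH_{k_{j}}$ with
\[
\Vert Y_{j}\Vert_{2}\leq CL\theta^{j}\quad\text{and}\quad\int_{X}|g_{j}-Y_{j}|^{p}\,dm\leq\theta^{j+1}.
\]
Let $D_{j}=\{|g_{j}-Y_{j}|>L\theta^{j+1}\}$. Define $g_{j+1}=0$ on $D_{j}$ and $g_{j+1}=g_{j}-Y_{j}$ elsewhere. Then (\ref{eqind}) holds for $j+1$. By Markov's inequality,
\[
\sum_{j=0}^{\infty}m(D_{j})\leq L^{-p}\sum_{j=0}^{\infty}\theta^{(1-p)(j+1)}\leq\varepsilon.
\]
Let $E$ be the complement of $\bigcup_{j}D_{j}$. On $E$ we have $Y_{j}=g_{j}-g_{j+1}$ for all $j$. Hence $\sup_{E}|Y_{j}|\leq2L\theta^{j}$ and $\sum_{j}Y_{j}=g$ on $E$. Finally $\sum_{j}\Vert Y_{j}\Vert_{2}\leq CL/(1-\theta)$.
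\end{proof}

If the control of the $L^{2}$-norms is given up, then nothing has to be discarded.

\begin{theorem}
\label{ThmAbs2}Let $g:X\rightarrow\mathbb{R}$ be measurable. Then there are $k_{0}<k_{1}<\cdots$ in $\Lambda$ and $Y_{j}\in\HH_{k_{j}}$ such that $\sum_{j}Y_{j}$ converges absolutely to $g$ almost everywhere. If $g\in L^{p}(X)$, the series can be chosen to converge also in $L^{p}(X)$.
\end{theorem}

\begin{proof}
Put $w=1$ if $g\in L^{p}(X)$, and $w=1/(1+|g|)$ otherwise. Write $I(h)=\int|h|^{p}w\,dm$, so that $I(g)<\infty$. Fix $\theta_{1}\in(\theta,1)$ and let $g_{0}=g$. Suppose that $g_{j}$ is given with $I(g_{j})<\infty$. By truncation we find a bounded function $h$ with $|h|\leq|g_{j}|$ and $I(g_{j}-h)\leq(\theta_{1}-\theta)I(g_{j})$. Lemma \ref{LemStep} gives $k_{j}\in\Lambda$, larger than the previous degrees, and $Y_{j}\in\HH_{k_{j}}$ with $I(h-Y_{j})\leq\theta I(h)$. Then $g_{j+1}=g_{j}-Y_{j}$ satisfies $I(g_{j+1})\leq\theta_{1}I(g_{j})$.

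Thus $\sum_{j}I(g_{j})<\infty$. Almost everywhere we obtain $\sum_{j}|g_{j}|^{p}<\infty$, and hence $\sum_{j}|g_{j}|<\infty$. Both assertions now follow from $Y_{j}=g_{j}-g_{j+1}$.
\end{proof}

\section{Lacunary series on the sphere}

A spherical harmonic is even or odd, so we first work on the hemisphere $S_{+}=\{x\in\Sp;x_{d}>0\}$ with the probability measure $2\sigma$. Restriction to $S_{+}$ preserves the $L^{2}$-norm of each $Y\in\HH_{k}$.

\begin{proposition}
\label{PropLoc}The spaces $\HH_{k}$ of spherical harmonics, restricted to $S_{+}$, form a localizing sequence.
\end{proposition}

\begin{proof}
Extend $\varphi:S_{+}\rightarrow[0,1]$ to an even function on $\Sp$. By Theorem \ref{ThmGeo} it can be approximated in measure by functions $v\in\mathcal{R}$. By Example \ref{ExBeam} and Proposition \ref{PropAtt}, the distance in $L^{1}$ from each such $v$ to $\Sigma(\HH_{k})$ tends to zero. Hence the distance from $\varphi$ to $\Sigma(\HH_{k})$ tends to zero in the metric of convergence in measure.
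\end{proof}

Let us call $\Lambda\subset\mathbb{N}$ \emph{admissible} for a function $g$ on $\Sp$ if it contains infinitely many even numbers unless $g$ is odd, and infinitely many odd numbers unless $g$ is even. We can now prove the correction theorem.

\begin{theorem}
\label{ThmCorr}Let $d\geq3$, $0<p<1$ and $0<\varepsilon<1$. Let $g$ be a bounded measurable function on $\Sp$, and let $\Lambda$ be admissible for $g$. Then there are $Y_{k}\in\HH_{k}$, $k\in\Lambda$, and a compact set $E$ with $\sigma(E)>1-\varepsilon$ such that
\[
\sum_{k\in\Lambda}\Vert Y_{k}\Vert_{2}\leq C_{p}^{\prime}\varepsilon^{-1/p}\sup|g|,\qquad\sum_{k\in\Lambda}\sup_{E}|Y_{k}|<\infty,\qquad\sum_{k\in\Lambda}Y_{k}=g\text{ on }E.
\]
The constant $C_{p}^{\prime}$ depends only on $p$.
\end{theorem}

\begin{proof}
Let $g^{+}$ and $g^{-}$ be the even and the odd part of $g$. If $g^{+}\neq0$, we apply Theorem \ref{ThmAbs1} on $S_{+}$ to $g^{+}$, the even numbers in $\Lambda$ and $\varepsilon/3$. This gives a series of even harmonics with sum $g^{+}$ on a set $E^{+}\subset S_{+}$. By parity the same holds on $E^{+}\cup(-E^{+})$, a set of measure at least $1-\varepsilon/3$. We treat $g^{-}$ in the same way with the odd numbers in $\Lambda$, add the two series, and put $Y_{k}=0$ for the unused degrees. The intersection of the two sets has measure at least $1-2\varepsilon/3$, so it contains a compact set $E$ with $\sigma(E)>1-\varepsilon$.
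\end{proof}

The failure of Zygmund's theorem is an immediate consequence.

\begin{theorem}
\label{ThmZyg}Let $d\geq3$, let $\Lambda\subset\mathbb{N}$ be infinite and $0<\varepsilon<1$. Then there are a non-zero function $f\in L^{2}(\Sp)$ with spectrum in $\Lambda$ and a compact set $E$ with $\sigma(E)>1-\varepsilon$ such that $f=0$ on $E$. Moreover $\sum_{k}\Vert f_{k}\Vert_{2}<\infty$, and the Fourier-Laplace series of $f$ converges absolutely and uniformly to zero on $E$.
\end{theorem}

\begin{proof}
Choose $n\in\Lambda$ such that $\Lambda$ contains infinitely many numbers of the same parity as $n$, and let $g\in\HH_{n}$ be non-zero. Then $\Lambda\setminus\{n\}$ is admissible for $g$. With the harmonics $Y_{k}$ of Theorem \ref{ThmCorr} define
\[
f=g-\sum_{k\in\Lambda\setminus\{n\}}Y_{k}.
\]
The series converges in $L^{2}$, so it is the Fourier-Laplace series of $f$. In particular $f_{n}=g\neq0$. On $E$ it converges absolutely and uniformly to zero.
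\end{proof}

If $\Lambda$ is lacunary, then $E$ has no interior points by Proposition \ref{PropOpen}. We turn to the representation theorem.

\begin{theorem}
\label{ThmRep}Let $d\geq3$, let $g:\Sp\rightarrow\mathbb{R}$ be measurable, and let $\Lambda$ be admissible for $g$. Then there are $Y_{k}\in\HH_{k}$ such that $\sum_{k\in\Lambda}Y_{k}$ converges absolutely to $g$ almost everywhere. If $g\in L^{p}(\Sp)$ with $0<p<1$, the series can be chosen to converge also in $L^{p}(\Sp)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{ThmAbs2} on $S_{+}$ to the even and to the odd part of $g$, with the even and the odd numbers in $\Lambda$ respectively. Both representations extend to $-S_{+}$ by parity, and we add them.
\end{proof}

\section{Lacunary series on compact Lie groups}

The spectrum of a function $f$ on a compact group is the set of irreducible representations $\pi$ with $\widehat{f}(\pi)\neq0$. For $SU(2)=\mathbb{S}^{3}$, the matrix coefficients of the irreducible representation of dimension $k+1$ span the complexification of $\HH_{k}$. Theorem \ref{ThmZyg} thus shows that Zygmund's theorem fails on $SU(2)$ for \emph{every} infinite set of irreducible representations.

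Now let $G$ be any non-abelian compact connected Lie group, with Lie algebra $\mathfrak{g}$. For the standard facts used below we refer to \cite{Kna}. Fix a maximal torus and a system of positive roots, and let $\alpha$ be the highest root of one of the simple ideals of $\mathfrak{g}$. By $\pi_{k}$ we denote the irreducible representation of $G$ with highest weight $k\alpha$.

\begin{theorem}
\label{ThmLie}Let $G$ be a non-abelian compact connected Lie group, let $\Lambda\subset\mathbb{N}$ be infinite and $0<\varepsilon<1$. Then there is a non-zero $f\in L^{2}(G)$ with spectrum in $\{\pi_{k};k\in\Lambda\}$ which vanishes on a set of normalized Haar measure at least $1-\varepsilon$.
\end{theorem}

\begin{proof}
1. We describe a homogeneous space of $G$ which is fibred by copies of $\mathbb{S}^{3}/\{\pm1\}$; it is familiar from the work of Wolf \cite{Wolf}. Extend an invariant scalar product on $\mathfrak{g}$ to a hermitian one on $\mathfrak{g}_{\mathbb{C}}$, and let $e$ be a unit root vector for $\alpha$. Put $X=\Ad(G)e=G/H$, where $H$ is the stabilizer of $e$, and let $m$ be the invariant probability measure on $X$.

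There is a homomorphism $\iota:SU(2)\rightarrow G$ whose complexified differential has as its image the span of $e$, $\overline{e}$ and $[e,\overline{e}]$. It can be chosen so that $\operatorname{diag}(z,\overline{z})$, $|z|=1$, acts on $e$ as multiplication by $z^{2}$. Let $T$ be the group of these diagonal matrices. The group $H$ fixes $e$, $\overline{e}$ and $[e,\overline{e}]$, so it commutes with $\iota(SU(2))$. Therefore
\[
(\Ad(a)e)\cdot q:=\Ad(a\,\iota(q))e,\qquad a\in G,\ q\in SU(2),
\]
is a well-defined right action of $SU(2)$ on $X$. It commutes with the action of $G$ and hence preserves $m$. The stabilizer of each point is $\{\pm1\}$, and $x\cdot\operatorname{diag}(z,\overline{z})=z^{2}x$.

2. Let $\HH_{k}$ be the space of real functions $Y$ on $X$ for which $a\mapsto Y(\Ad(a)e)$ lies in the span of the matrix coefficients of $\pi_{k}$. This space is invariant under both actions. The highest weight vector $e^{\otimes k}$ generates a copy of $\pi_{k}$ in $\mathfrak{g}_{\mathbb{C}}^{\otimes k}$. Moreover $\pi_{k}$ is self-conjugate, because $-k\alpha$ lies in the Weyl orbit of $k\alpha$. Hence for $x_{0}\in X$ the real and imaginary parts of $x\mapsto\langle x,x_{0}\rangle^{k}$ belong to $\HH_{k}$, and a multiple of $|\langle x,x_{0}\rangle|^{2k}$ belongs to $\Sigma(\HH_{k})$.

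This function is $T$-invariant, and it is maximal exactly on the circle $x_{0}\cdot T$. As in Example \ref{ExBeam}, the uniform measure on this circle is attainable. Every great circle of $SU(2)=\mathbb{S}^{3}$ has the form $\gamma=q_{1}Tq_{2}$. Taking $x_{0}=x\cdot q_{1}$ and translating by $q_{2}$, we see that the image $x\cdot\lambda_{\gamma}$ of $\lambda_{\gamma}$ under $q\mapsto x\cdot q$ is attainable for all $x\in X$ and all $\gamma$.

3. We show that $(\HH_{k})$ is localizing. Let $Q=X/SU(2)$, let $\nu$ be the image of $m$ on $Q$, and let $s:Q\rightarrow X$ be a Borel section of this bundle. The map $(u,q)\mapsto s(u)\cdot q$ identifies $Q\times(\mathbb{S}^{3}/\{\pm1\})$ with $X$, and it carries $\nu\otimes\sigma$ to $m$.

A measurable $\varphi:X\rightarrow[0,1]$ can be approximated in measure by functions $\sum_{i}1_{Q_{i}}(u)\varphi_{i}(q)$, where $(Q_{i})$ is a finite Borel partition of $Q$ and the $\varphi_{i}:\mathbb{S}^{3}\rightarrow[0,1]$ are even. By Theorem \ref{ThmGeo} with $d=4$, it can then be approximated in measure by functions
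\[
v(u,q)=\sum_{i}1_{Q_{i}}(u)v_{i}(q),\qquad v_{i}\sigma=R\mu_{i}.
\]
The measure
\[
vm=\sum_{i}\int_{Q_{i}}\int_{\Gamma}s(u)\cdot\lambda_{\gamma}\,d\mu_{i}(\gamma)\,d\nu(u)
\]
is an average of attainable measures. By Proposition \ref{PropAtt} the distance in $L^{1}$ from $v$ to $\Sigma(\HH_{k})$ tends to zero. So $(\HH_{k})$ is localizing.

4. Choose $n\in\Lambda$ and a non-zero $g\in\HH_{n}$, and apply Theorem \ref{ThmAbs1} with $\Lambda\setminus\{n\}$. The function $g-\sum_{j}Y_{j}$ lies in $L^{2}(X)$ and vanishes on a set of measure at least $1-\varepsilon$. It is not zero, since the spaces $\HH_{k}$ are mutually orthogonal. Its lift to $G$ has the required properties.
\end{proof}

\begin{remark}
Theorem \ref{ThmGeo} controls the approximating functions only in $L^{1}$, and for this reason our examples are obtained in $L^{2}$. We do not know whether $f$ in Theorem \ref{ThmZyg} can be chosen bounded or continuous. For groups of higher rank we have treated only spectra on the ray of a highest root.
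\end{remark}

\section{Appendix: Weak limits and invariant convex sets}

Let $X=G/H$ be a homogeneous space of a compact Lie group, with invariant probability measure $m$. The following lemma was used in Proposition \ref{PropAtt} and in Theorem \ref{ThmGeo}.

\begin{lemma}
\label{LemApp}Let $\mathcal{C}_{n}$ be closed convex $G$-invariant subsets of $L^{1}(X)$, and let $v_{n}\in\mathcal{C}_{n}$ satisfy $\Vert v_{n}\Vert_{1}\leq1$. If $v_{n}m\rightarrow vm$ weakly for some $v\in L^{1}(X)$, then the distance in $L^{1}(X)$ from $v$ to $\mathcal{C}_{n}$ tends to zero.
\end{lemma}

\begin{proof}
We regard functions on $X$ as right $H$-invariant functions on $G$. Averaging test functions over $H$ shows that the weak convergence holds on $G$ as well. For a continuous probability density $\eta$ on $G$ put
\[
(\eta\ast u)(x)=\int_{G}\eta(a)u(a^{-1}x)\,da=\int_{G}\eta(xy^{-1})u(y)\,dy.
\]
By the first expression, $\eta\ast v_{n}$ is a limit in $L^{1}$ of convex combinations of translates of $v_{n}$, so it belongs to $\mathcal{C}_{n}$. By the second, $\eta\ast v_{n}\rightarrow\eta\ast v$ pointwise and $|\eta\ast v_{n}|\leq\sup\eta$. Hence the convergence holds in $L^{1}$, and
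\[
\limsup_{n\rightarrow\infty}\operatorname{dist}(v,\mathcal{C}_{n})\leq\Vert v-\eta\ast v\Vert_{1}.
\]
The right-hand side becomes arbitrarily small when $\eta$ is concentrated near the identity.
\end{proof}

\end{document}
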